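# The Smallest Multi-Majoron Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-Majoron models trace a hierarchy of right-handed neutrino masses to a hierarchy of symmetry-breaking scales. We determine the least field content that such a model needs to reproduce lepton mixing. Among renormalisable singlet extensions with an abelian global symmetry, two Majorons require seven new fields and $n\ge3$ Majorons require $3n-1$. We construct models attaining all these bounds; the minimal model of Fu, Ghoshal and King uses nine fields for two Majorons. We also show that the tree-level barrier invoked for the gravitational wave signal of that model is absent, whereas our seven-field model has one. The same quartic coupling produces this barrier and the ratio of the two Majoron scales. We bound the two-field tunnelling action from both sides and obtain the strength and duration of the transition in closed form. Weakly coupled benchmarks reach $\alpha\simeq1$ with $\beta/\mathcal H_*\simeq90$.

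## 1 Introduction

Neutrino oscillations require two mass splittings, $\Delta m^2_{21}\simeq7.5\times10^{-5}\,\mathrm{eV}^2$ and $|\Delta m^2_{3\ell}|\simeq2.5\times10^{-3}\,\mathrm{eV}^2$, and a mixing matrix $U$ with no vanishing entry [1]. The type I seesaw mechanism [2] accounts for both by adding right-handed neutrinos (RHNs). Their masses may come from a spontaneously broken lepton number, whose Goldstone boson is the Majoron [3].

In a multi-Majoron model [4, 5], every RHN has a scalar of its own,

$$\tfrac12\,y_i\,\phi_iN_iN_i+\text{h.c.},\tag{1.1}$$

so that widely separated vacuum expectation values (VEVs) give widely separated masses. Di Bari, King and Rahat [5] proposed that these scales could be seen in gravitational waves (GWs). The highest would produce global strings. A lower one would produce a first-order phase transition (FOPT), strengthened by a cubic term induced by scalar mixing. Such a term is also invoked in the recent study [6].

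Fu, Ghoshal and King (FGK) [7] observed that the symmetry which distinguishes the RHNs obstructs lepton mixing. They removed the obstruction for two Majorons with a flavon and two vector-like fermions. Counting each Weyl fermion and each scalar as one field, their model has nine new fields. It is the smallest realistic two-Majoron model of this kind known to us, but no lower bound was given. Its transition parameters were taken from [5].

We go beyond this work in three ways.

- We give a two-Majoron model with seven fields and prove that seven is the minimum, within a class that contains the FGK model.
- We solve the same problem for every $n\ge3$, where the minimum is $3n-1$. Three Majorons thus need fewer fields than FGK use for two.
- We prove that the potentials used in [5, 7] have no tree-level barrier. The seven-field model has one, and we derive its transition parameters from the Lagrangian.

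*Outline:* Sec. 2 contains the models and the lower bounds. Sec. 3 treats neutrino masses, defects and the phase transition, and Sec. 4 concludes. The tunnelling bounds are proved in Appendix A.

## 2 The smallest multi-Majoron models

All fermions are left-handed Weyl fields, so our $N_i$ is the $N_i^c$ of [7]. The two-Majoron model has a global $U(1)_{B-L}\times U(1)_N$ symmetry and the seven gauge singlets of Tab. 1. Standard Model (SM) fields are neutral under $U(1)_N$.

| | $N_1$ | $N_2$ | $\phi_1$ | $\phi_2$ | $\theta$ | $\chi$ | $\chi^c$ |
|---|---|---|---|---|---|---|---|
| $U(1)_{B-L}$ | 1 | 1 | −2 | −2 | 0 | −1 | 1 |
| $U(1)_N$ | 0 | 1 | 0 | −2 | −1 | 0 | 0 |

*Table 1. The new fields. The complex scalars are $\phi_1$, $\phi_2$ and the flavon $\theta$.*

The most general renormalisable couplings of the new fermions are

$$
\begin{aligned}
-\mathcal L={}&Y_{1\alpha}HL_\alpha N_1+Y_{\chi\alpha}HL_\alpha\chi^c+M_\chi\chi\chi^c+y_\theta\,\theta N_2\chi+\tfrac12y_1\phi_1N_1N_1+\tfrac12y_2\phi_2N_2N_2\\
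&+y_b\phi_1N_1\chi^c+\tfrac12y_c\phi_1\chi^c\chi^c+\tfrac12y_d\phi_1^*\chi\chi+\text{h.c.}
\end{aligned}\tag{2.1}
$$

We have defined $\chi^c$ as the combination that pairs with $\chi$, which removes an $N_1\chi$ mass. Each RHN couples only to its own Majoron field. One vector-like pair suffices because $N_1$ reaches the lepton doublets directly.

The monomial $\phi_1^a\phi_2^b\theta^c$, with negative powers denoting conjugates, is invariant only if $(a,b,c)$ is a multiple of $(1,-1,2)$. The general potential is therefore

$$
V=\sum_a\mu_a^2x_a+\sum_{a,b}\Lambda_{ab}x_ax_b-\big(\kappa\,\theta^2\phi_1\phi_2^*+\text{h.c.}\big),\qquad x_a=|\phi_1|^2,\,|\phi_2|^2,\,|\theta|^2,\,|H|^2.\tag{2.2}
$$

We rephase the fields so that $\kappa>0$, and write $|\langle\phi_i\rangle|=v_i/\sqrt2$ and $|\langle\theta\rangle|=v_\theta/\sqrt2$.

### 2.1 Surviving symmetries

Take $v_2$ to be the largest scale. The VEV of $\phi_2$ preserves $X=(B-L)-N$, under which $\theta$ and $\phi_1$ have charges $1$ and $-2$. It also preserves the sign flip of $N_2$ and $\theta$. On the leptons and the new fields, the breaking chain is

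$$U(1)_{B-L}\times U(1)_N\xrightarrow{\ \langle\phi_2\rangle\ }U(1)_X\times Z_2\xrightarrow{\ \langle\phi_1\rangle,\,\langle\theta\rangle\ }Z_2,\tag{2.3}$$

where the last factor is lepton parity. The $\kappa$ term makes one of the three singlet phases massive at tree level, leaving exactly two Majorons.

There is also an approximate symmetry, $N_1\to e^{i\omega}N_1$, $\phi_1\to e^{-2i\omega}\phi_1$. It is broken by one unit through $Y_1$ and $y_b$, and by two units through $y_c$, $y_d$ and $\kappa$. By the usual spurion argument [8], the pattern

$$Y_1,\ y_b\propto\eta,\qquad y_c,\ y_d,\ \kappa\propto\eta^2,\qquad\eta\ll1\tag{2.4}$$

is radiatively stable. The second line of (2.1), which has no counterpart in [7], can thus be naturally small.

### 2.2 Minimality

By a *realistic $n$-Majoron model*, with $n\ge2$, we mean a renormalisable theory with the following properties.

1. The SM is extended by gauge-singlet Weyl fermions and scalars, with a compact abelian global symmetry $G$. The group may have discrete factors and may distinguish lepton flavours.
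2. When all VEVs are switched off, exactly $n$ singlet fermions $N_i$ are massless. The others, the *mediators*, have a non-singular invariant mass matrix.
3. Each $N_i$ has a coupling (1.1) with $\langle\phi_i\rangle\ne0$, and $G$ rotates the phases of the $\phi_i$ independently. Any other singlet scalar with a VEV is a *flavon*.
4. The tree-level seesaw gives three distinct light masses and a matrix $U$ without zeros. No $N_i$ is decoupled: each is linked to an active neutrino by a chain of non-zero entries of the neutral fermion mass matrix.

Both the FGK model and (2.1) belong to this class.

> *A realistic $n$-Majoron model has at least $n-1$ flavons. The least possible number of new fields is $7$ for $n=2$ and $3n-1$ for $n\geq3$.*

We prove the lower bounds here. That they are attained is shown in Sec. 2.3 for $n\ge3$ and in Sec. 3.1 for $n=2$.

Charges are characters of $G$, written additively. We make $H$ neutral by adding a multiple of hypercharge. Since the charged leptons are non-degenerate, $L_e$, $L_\mu$ and $L_\tau$ have definite charges. Let $q_i$ be the charge of $N_i$, so that $\phi_i$ has charge $-2q_i$. By property 3, the $q_i$ are linearly independent over the integers.

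**Flavons.** Let $K\subset G$ be the subgroup fixing all VEVs. An element of $K$ acts on the doublets by a diagonal unitary matrix $P$ with $Pm_\nu P=m_\nu$, so $P$ commutes with $m_\nu^\dagger m_\nu$. The masses are distinct, so each column of $U$ is an eigenvector of $P$. A column has no zeros, which forces $P=z\mathbb 1$. Then $m_\nu\neq0$ gives $z=\pm1$.

Two fields joined by a non-zero mass entry transform with inverse phases. By property 4, every $N_i$ is therefore multiplied by the same sign $z$. Hence each $q_i-q_1$ is trivial on $K$.

Let $\mathcal Q$ be the group generated by the charges of the scalars with VEVs. By Pontryagin duality, it consists of exactly the characters trivial on $K$, so $q_i-q_1\in\mathcal Q$. If there are $k$ flavons, the quotient

$$\mathcal Q/\langle2q_1,\dots,2q_n\rangle\tag{2.5}$$

is generated by $k$ elements. It contains the classes of $q_2-q_1,\dots,q_n-q_1$, which generate $Z_2^{\,n-1}$ because the $q_i$ are independent. A subgroup of an abelian group with $k$ generators needs at most $k$ generators, so $k\ge n-1$. There are thus at least $2n-1$ scalars and $3n-1$ fields in all.

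**Fermions for $n=2$.** Write $m_\nu=-\langle H\rangle^2\,Y\mathcal M^{-1}Y^T$, where $\mathcal M$ is the singlet mass matrix. Suppose there is at most one mediator. Its mass term requires its charge to obey $2q_S=0$. All singlet fermions then have different charges, so each $L_\alpha$ couples to at most one of them.

If $Y$ has fewer than two non-zero columns, two neutrinos are massless. If it has exactly two, their supports are disjoint, so one involves a single flavour $\alpha$. The massless eigenvector $u$ solves $Y^Tu=0$ and has $u_\alpha=0$, which is a zero of $U$. Both cases contradict property 4.

There must therefore be three singlets, each coupled to one flavour. At least two of the three off-diagonal entries of $\mathcal M$ are non-zero, since otherwise $m_\nu$ is block diagonal. The corresponding bilinears have charges

$$q_1+q_2,\qquad q_1+q_S,\qquad q_2+q_S.\tag{2.6}$$

Doubling them and using independence shows that none equals $0$ or $\pm2q_i$, and that no two agree up to sign. Each entry needs its own flavon.

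A two-Majoron model thus has either three fermions and at least four scalars, or at least four fermions and at least three scalars. The total is at least seven.

**The flavour-universal case.** Suppose that a seven-field two-Majoron model gives all doublets the same charge. By the above, it has two mediators and one flavon. Two singlets must couple to $HL$ and so share a charge.

They cannot both be mediators. Their common charge would obey $2q_S=0$, and linking both RHNs to them would again need two of the entries (2.6). After relabelling, they are $N_1$ and a mediator $\chi^c$, whose mass requires a partner $\chi$ of charge $-q_1$.

To link $N_2$ to these fields, the flavon must have charge $q_1-q_2$ or $-q_1-q_2$, up to conjugation. The first choice is Tab. 1. The second allows $\theta^2\phi_1^*\phi_2^*$. In both cases, minimality itself implies that a quartic linear in each Majoron field is allowed.

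### 2.3 Three or more Majorons

For $n\ge3$ no mediator is needed. Take $G=U(1)^n$, with $q_1,\dots,q_n$ the unit charges. Assign charges $-q_1,-q_2,-q_3$ to $L_e,L_\mu,L_\tau$, and the opposite charges to $e^c,\mu^c,\tau^c$. Add flavons $\theta_j$ of charge $-q_1-q_j$ for $j=2,\dots,n$. The allowed couplings are

$$-\mathcal L=\sum_{\alpha=1}^3Y_\alpha HL_\alpha N_\alpha+\sum_{i=1}^n\tfrac12y_i\phi_iN_iN_i+\sum_{j=2}^nh_j\theta_jN_1N_j+\text{h.c.}\tag{2.7}$$

A sum of Mexican-hat potentials gives every scalar a VEV. Small terms $\theta_j^2\phi_1^*\phi_j^*$ lift all phases except the $n$ Majorons.

Integrating out the $N_j$ with $j\geq4$ only shifts $\mathcal M_{11}$. With $\hat{\mathcal M}$ the resulting $3\times3$ matrix,

$$(m_\nu^{-1})_{\alpha\beta}=-\frac{\hat{\mathcal M}_{\alpha\beta}}{Y_\alpha Y_\beta\langle H\rangle^2}.\tag{2.8}$$

The $\mu\tau$ entry vanishes and the other five are arbitrary non-zero numbers. This is one of the known textures with a vanishing minor [9].

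For an explicit solution, take $s_{12}^2=0.307$, $s_{13}^2=0.022$, $s_{23}^2=1/2$ and $\delta=\pi$, all within the $3\sigma$ ranges of [1]. Let $m_\nu=U\,\mathrm{diag}(m_1,-m_2,m_3)\,U^T$. The condition $(m_\nu^{-1})_{\mu\tau}=0$ reads

$$-\frac{0.146}{m_1}+\frac{0.343}{m_2}+\frac{0.489}{m_3}=0.\tag{2.9}$$

With the measured splittings, it is solved by $(m_1,m_2,m_3)\simeq(3.1,\,9.2,\,50.1)$ meV. The diagonal entries of $m_\nu^{-1}$ are then $(0.186,\,-0.006,\,0.053)\ \mathrm{meV}^{-1}$. The $e\mu$ and $e\tau$ entries are also non-zero, since $m_\nu$ is not block diagonal.

The model is therefore realistic, and it has $3n-1$ fields. Any hierarchy among the $y_i\langle\phi_i\rangle$ can be accommodated through the $Y_\alpha$ and $h_j$.

## 3 Phenomenology of the seven-field model

### 3.1 Neutrino mass and mixing

In the basis $(N_1,\chi^c,\chi,N_2)$, Eq. (2.1) gives

$$\mathcal M=\begin{pmatrix}M_1&M_b&0&0\\M_b&M_c&M_\chi&0\\0&M_\chi&M_d&M_\theta\\0&0&M_\theta&M_2\end{pmatrix},\qquad Y=(Y_1,\ Y_\chi,\ 0,\ 0).\tag{3.1}$$

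Here $M_i=y_i\langle\phi_i\rangle$, $M_\theta=y_\theta\langle\theta\rangle$, $M_{b,c}=y_{b,c}\langle\phi_1\rangle$ and $M_d=y_d\langle\phi_1\rangle^*$.

Eliminating $N_2$ turns the $\chi\chi$ entry into $-\Delta$, where $\Delta=M_\theta^2/M_2-M_d$. Eliminating $\chi$ then adds $M_\chi^2/\Delta$ to the $\chi^c\chi^c$ entry. Inverting the remaining $2\times2$ matrix, we find

$$m_\nu=-\langle H\rangle^2\left[\frac{Y_1Y_1^T}{M_1}+\frac{\Delta\;\tilde Y\tilde Y^T}{M_\chi^2+\Delta\,(M_c-M_b^2/M_1)}\right],\qquad\tilde Y=Y_\chi-\frac{M_b}{M_1}Y_1.\tag{3.2}$$

This holds at tree level and order $\langle H\rangle^2$ for any ordering of the singlet masses. The second term has the inverse seesaw form [10]. When the second line of (2.1) is negligible, we recover the two-RHN seesaw,

$$m_\nu=-\langle H\rangle^2\left[\frac{Y_1Y_1^T}{M_1}+\frac{Y_2Y_2^T}{M_2}\right],\qquad Y_2=\frac{M_\theta}{M_\chi}Y_\chi.\tag{3.3}$$

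The vectors $Y_1$ and $\tilde Y$ are unconstrained. Taking them proportional to two columns of $U^*$ reproduces any mixing matrix and any two non-zero masses, in either ordering. The model therefore realises every light mass matrix that the FGK model does. This completes the proof of the statement in Sec. 2.2.

### 3.2 Topological defects

The $\kappa$ term imposes $\arg\phi_1=\arg\phi_2-2\arg\theta$. The vacuum manifold of the singlets is thus a single torus, parametrised by $\arg\phi_2$ and $\arg\theta$. It is connected, so no domain wall is topologically stable.

A string with windings $(w_1,w_2,w_\theta)$ is attached to $|w_1-w_2+2w_\theta|$ walls. The wall-free strings have $w_1=w_2-2w_\theta$. To logarithmic accuracy their tension is

$$\mu_{\rm str}\simeq\pi\left(w_1^2v_1^2+w_2^2v_2^2+w_\theta^2v_\theta^2\right)\ln(L/r_{\rm core}),\tag{3.4}$$

where $L$ is the string separation. These are the analogues of the string bundles of multi-axion models [11].

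A $\phi_2$ string formed at the high scale can therefore shed its single wall by becoming a $(1,1,0)$ string. Its tension changes only by a fraction of order $v_1^2/v_2^2$. Topology does not require the merging of heavy strings that was suggested for the model of [7]. We have not followed the dynamics of the network.

### 3.3 GW from first-order phase transition

**Absence of a barrier in the earlier models.** The potential displayed in [7] includes a term $\phi_1^*\phi_2\theta^2$, which is not used there and is not invariant. The Yukawa couplings of [7] require $U(1)_N$ charges $(2,-2,1)$ for $(\phi_1,\phi_2,\theta)$, so this term has charge $-2$. With the signs printed in Tab. 1 of [7], it has charge $6$. The first phase-dependent invariant is $\phi_1^*\phi_2\theta^4$, of dimension six. The renormalisable FGK potential is thus (2.2) with $\kappa=0$.

> *Let $V=\sum_a\mu_a^2x_a+\sum_{a,b}\Lambda_{ab}x_ax_b$, where the $x_a$ are squared moduli. Suppose $V$ has a vacuum in which every $x_a$ is non-zero and all radial modes are massive. Then, for arbitrary values of the $\mu_a^2$, it has only one local minimum in the $x_a$, and this depends continuously on the $\mu_a^2$.*

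Indeed, in that vacuum the radial mass matrix is $2v_a\Lambda_{ab}v_b$, so $\Lambda$ is positive definite. For any $\mu_a^2$, the potential is then a strictly convex quadratic function on the convex set $x_a\ge0$. Such a function has a unique local minimum, which is continuous in its linear coefficients.

Thermal masses only change the $\mu_a^2$, so they cannot produce coexisting phases. The same holds for the quartic mixing potential of [5]. A FOPT in these models must rely on further loop terms, as in the single-Majoron model.

The cubic term in Eq. (3.15) of [7] arises from restricting the potential to a straight line, although its valley is curved. Minimising over the heavy field instead gives, in the notation of [7], $\varphi_2^2=(\mu_2^2-\xi\varphi_1^2/2)/\lambda_2$. The result is an even quartic in $\varphi_1$, with $\lambda_1\to\lambda_1-\xi^2/4\lambda_2$.

**The barrier in the seven-field model.** Below $v_2$, the $\kappa$ term becomes the $U(1)_X$-invariant trilinear $\theta^2\phi_1$. Put $s=\sqrt2|\theta|$ and $p=\sqrt2|\phi_1|$, and minimise over the phase. At $H=0$, including the leading thermal masses,

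$$V_T=\tfrac12\mu_\theta^2(T)s^2+\tfrac12\mu_1^2(T)p^2-As^2p+\tfrac14\left(\lambda_\theta s^4+\lambda_1p^4+\zeta s^2p^2\right),\qquad A=\tfrac12\kappa v_2.\tag{3.5}$$

The parameters include the threshold corrections from $\phi_2$, and we take the quartic part to be positive. The masses are $\mu_a^2(T)=\mu_a^2(0)+c_aT^2$, with

$$c_\theta=\frac{\lambda_\theta}3+\frac\zeta{12}+\frac{\lambda_{H\theta}}6,\qquad c_1=\frac{\lambda_1}3+\frac\zeta{12}+\frac{\lambda_{H1}}6+\frac{y_1^2}{24}.\tag{3.6}$$

Here $\lambda_{H\theta}$ and $\lambda_{H1}$ multiply $|H|^2|\theta|^2$ and $|H|^2|\phi_1|^2$.

> *Let $\mu_a^2(0)\ge0$ and $c_a>0$, and suppose that (3.5) is negative somewhere at $T=0$. Then its global minimum jumps, at some $T_c>0$, from the origin to a point with $s,p\neq0$. The origin remains a local minimum for all $T>0$.*

To see this, write $V_T=r^2(V_2-V_3r+V_4r^2)$ along a ray in the quadrant $s,p\geq0$. For $T>0$ we have $V_2,V_4>0$ and $V_3\geq0$. The potential takes negative values on the ray exactly when $V_3^2/4V_2V_4>1$.

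The maximum of this ratio over rays is continuous and strictly decreasing in $T$. It exceeds one at small $T$ and tends to zero at large $T$, so it equals one at a unique $T_c$. There the origin is degenerate with a minimum at $r=\sqrt{V_2/V_4}>0$. Since $V_3>0$ on that ray, both fields are non-zero.

**The induced hierarchy.** From now on we take $\zeta=0$, with the $\mu_a^2(0)$ negligible in the broken vacuum. Minimising over $s$ at $T=0$ gives $s^2=2Ap/\lambda_\theta$ and $V=-A^2p^2/\lambda_\theta+\lambda_1p^4/4$. Therefore

$$\frac{v_1}{v_2}=\frac{\kappa}{\sqrt{2\lambda_\theta\lambda_1}},\qquad v_\theta^2=\frac{2Av_1}{\lambda_\theta},\qquad\Delta V=\frac{A^4}{\lambda_\theta^2\lambda_1},\tag{3.7}$$

where $\Delta V$ is the depth of the vacuum. The lower Majoron scale is induced by the higher one.

Under (2.4) we have $M_1\propto\eta^2$, so the first term of (3.3) is independent of $\eta$. A very light $N_1$ therefore does not give an oversized neutrino mass. The scalar masses themselves must still be tuned against the scale $v_2$, as in [5, 7].

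**Tunnelling.** Appendix A proves that the bounce action of (3.5) obeys

$$C_0\,\frac{\mu_\theta^2\,\mu_1}{A^2}\ \le\ S_3\ \le\ C_0\,\frac{\bar\mu^3}{A^2}\,F(a),\qquad C_0\simeq32.7.\tag{3.8}$$

All masses are evaluated at temperature $T$, and

$$\bar\mu^2=\frac{2\mu_\theta^2+\mu_1^2}3,\qquad a=\frac{3(4\lambda_\theta+\lambda_1)\bar\mu^2}{8A^2}<1,\qquad F(a)=1+O(a).$$

The two bounds coincide for equal masses as $a\to0$. We specialise to this regime, with $\mu_\theta^2=\mu_1^2=\mu_0^2+cT^2$.

Let $T_*$ be the transition temperature, $S_*=S_3(T_*)/T_*$ and $w=\mu_0^2/cT_*^2$. Using $\beta/\mathcal H_*=T\,d(S_3/T)/dT$ and $\alpha=\Delta V/\rho_{\rm rad}$, we obtain

$$
T_*^2=\frac{S_*A^2}{C_0\,[c(1+w)]^{3/2}},\qquad
\frac{\beta}{\mathcal H_*}=\frac{2-w}{1+w}\,S_*,\qquad
\alpha=\frac{30}{\pi^2g_*}\left(\frac{C_0}{S_*}\right)^2\frac{c^3(1+w)^3}{\lambda_\theta^2\lambda_1}.\tag{3.9}
$$

These expressions require $\beta\gg\mathcal H_*$, so $w$ must be well below $2$. Percolation fixes $S_*$ through (A.5), with only a logarithmic dependence on the scale. The transition is strong when $c\gg\lambda_1$, which happens when $N_1$ dominates the thermal mass of its own Majoron field.

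**Benchmarks.** We take $v_2=2\times10^{14}$ GeV, as in [7], and

$$\lambda_\theta=10^{-5},\quad\lambda_1=10^{-7},\quad\lambda_{H\theta}=4\times10^{-5},\quad\lambda_{H1}=0,\quad y_1=y_2\simeq0.0155.\tag{3.10}$$

Then $c=10^{-5}$, $g_*=112.5$ and $M_2=2.2\times10^{12}$ GeV. Because $y_1=y_2$, the RHN hierarchy comes entirely from the VEVs. We choose $\kappa$ so that $T_*=10^4$ GeV. Tab. 2 follows by substitution in (3.7), (3.9), (A.5) and (A.6).

| | Point I | Point II |
|---|---|---|
| $w$ | $0$ | $1/2$ |
| $\kappa$ | $1.07\times10^{-14}$ | $1.43\times10^{-14}$ |
| $v_1$ [GeV] | $1.5\times10^6$ | $2.0\times10^6$ |
| $v_\theta$ [GeV] | $5.7\times10^5$ | $7.6\times10^5$ |
| $M_1$ [GeV] | $1.7\times10^4$ | $2.2\times10^4$ |
| $S_*$ | $90$ | $93$ |
| $a$ | $0.013$ | $0.011$ |
| $\alpha$ | $0.36$ | $1.13$ |
| $\beta/\mathcal H_*$ | $181$ | $93$ |
| $f_p$ [Hz] | $0.036$ | $0.021$ |
| $h^2\Omega_p$ | $1.7\times10^{-12}$ | $2.6\times10^{-11}$ |

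*Table 2. Transition parameters and the bubble-collision peak.*

The two parameter sets assumed in [7] give collision peaks of $0.7\times10^{-12}$ and $1.0\times10^{-12}$ with the same template. Point I realises a signal of that size, and the peak at point II is about 25 times the larger of the two.

The neutrino data can be fitted at the same points. At point I, for example, take $y_\theta=0.03$ and $M_\chi=1.5\times10^5$ GeV. Then $|Y_1|=5.2\times10^{-6}$ and $|Y_\chi|=0.31$, along the third and second columns of $U^*$, give $m_3\simeq50$ meV and $m_2\simeq8.7$ meV.

The approximations behind (3.5) and (3.9) can be checked at both points.

- The bounds (3.8) differ by about one per cent.
- The fields in the bounce are of order $\bar\mu^2/A$, so the masses of $N_1$, $\theta$ and $\phi_1$ are far below $T_*$ there.
- The $N_1$ loop shifts $\lambda_1$ by about $y_1^4/32\pi^2\simeq2\times10^{-10}$ per unit logarithm.
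- The false vacuum lowers the Higgs mass squared by $\lambda_{H\theta}v_\theta^2/2<0.12\,T_*^2$. The Higgs thermal mass squared exceeds $0.2\,T_*^2$, so $H=0$ is stable.
- The quadratic terms of (3.5) amount to about one per cent of $\Delta V$ in the broken vacuum. This justifies (3.7). It also means that the walls run away by the criterion of [12], which is why we use the collision template.

The main uncertainty is the nucleation prefactor. Changing it by a factor $10^4$ moves $S_*$ by about 10% and $\alpha$ by about 20%. We have also assumed thermal equilibrium before the transition, homogeneous nucleation and prompt reheating.

For $\mu_0=0$, Eq. (3.9) predicts $\beta/\mathcal H_*=2S_*$. The position and height of the peak then fix both $T_*$ and $\alpha$, and hence $\Delta V$. By (3.7),

$$M_1=\frac{y_1}{\lambda_1^{1/4}}\,\Delta V^{1/4}.\tag{3.11}$$

The peak thus measures the lighter RHN mass up to one ratio of couplings. The global string background [5] measures $v_2$, and so the heavier mass up to $y_2$.

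## 4 Summary and Conclusion

We have found the least field content of a realistic $n$-Majoron model for every $n$, within renormalisable singlet extensions with an abelian symmetry. Lepton mixing forces $n-1$ flavons. Two Majorons need seven new fields, two fewer than in the FGK model, and $n\geq3$ Majorons need $3n-1$. Non-abelian symmetries and new electroweak multiplets lie outside this result.

The smaller model also supplies the strong transition sought in earlier work. A quartic potential that depends only on the moduli, with all scalars condensing, has no tree-level barrier. The seven-field charges instead allow $\theta^2\phi_1\phi_2^*$. This term sets the ratio of the RHN mass scales, removes the third light phase and makes the lower transition first order. A full nucleation prefactor and the evolution of the string network remain to be calculated.

## A Bounce action and gravitational waves from the FOPT

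We use two standard results. First, the least-action bounce satisfies

$$S_3=\inf_{\Phi\neq0}\ \sup_{\ell>0}\ S[\Phi(\mathbf x/\ell)],\qquad S[\Phi]=\int d^3x\left[\tfrac12(\nabla\Phi)^2+V_T(\Phi)\right],\tag{A.1}$$

where the fields vanish at infinity. This is the variational principle of [13], extended to several fields in [14].

Second, the single-field potential $\frac12\mu^2r^2-Er^3+\frac14\lambda r^4$ has [15]

$$S_3=\sigma_0\frac{\mu^3}{E^2}F(a),\qquad a=\frac{\lambda\mu^2}{2E^2},\qquad\sigma_0\simeq4.85.\tag{A.2}$$

This defines $F$, with $F(0)=1$. An accurate fit is $F\simeq1+\frac a4\left[1+\frac{2.4}{1-a}+\frac{0.26}{(1-a)^2}\right]$. Related bounds on multi-field bounces appear in [16].

**Upper bound.** Restrict (A.1) to the ray $s=\sqrt{2/3}\,r$, $p=r/\sqrt3$. The potential takes the single-field form with $\mu=\bar\mu$, $E^2=4A^2/27$ and $\lambda=(4\lambda_\theta+\lambda_1)/9$. Eq. (A.2) gives the upper bound in (3.8), with $C_0=27\sigma_0/4$.

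**Lower bound.** Define $K_\mu[f]=\int d^3x\,[(\nabla f)^2+\mu^2f^2]$ and $\|f\|_3=(\int d^3x\,|f|^3)^{1/3}$. The bounce of the purely cubic potential minimises $K_\mu[f]/\|f\|_3^2$ [17]. Its field equation gives $K_\mu=3E\|f\|_3^3$, so its action is $K_\mu^3/(54E^2\|f\|_3^6)$. Comparing with (A.2) at $a=0$, every $f$ obeys

$$K_\mu[f]\ge\gamma\,\mu\,\|f\|_3^2,\qquad\gamma^3=54\sigma_0.\tag{A.3}$$

Now take any configuration of $\theta$ and $\phi_1$. Passing to the moduli $s,p$ with the optimal phase does not increase the action, and neither does dropping the quartic terms. Put $u=\|s\|_3$ and $t=\|p\|_3$. If either vanishes, the supremum in (A.1) is infinite, so assume both are positive.

Hölder's inequality gives $\int s^2p\le u^2t$, and a dilation multiplies $u$ and $t$ by $\ell$. Hence

$$S[\Phi(\mathbf x/\ell)]\ge\tfrac12\ell^2B-\ell^3Au^2t,\qquad B=\gamma(\mu_\theta u^2+\mu_1t^2).$$

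Maximising over $\ell$ and applying the arithmetic–geometric mean inequality,

$$\sup_\ell S\ \ge\ \frac{B^3}{54A^2u^4t^2}\ \ge\ \frac{27\,(\gamma\mu_\theta u^2/2)^2\,\gamma\mu_1t^2}{54A^2u^4t^2}=\frac{27\sigma_0}{4}\,\frac{\mu_\theta^2\mu_1}{A^2}.\tag{A.4}$$

This is the lower bound in (3.8). It still holds when the Higgs field is allowed to vary, provided its false-vacuum mass squared, self-coupling and portal couplings are non-negative.

**Percolation and spectrum.** We estimate the nucleation rate as $\Gamma\simeq\bar\mu^4(S_3/2\pi T)^{3/2}e^{-S_3/T}$, since the bubble size is set by $1/\bar\mu$. For relativistic walls the usual percolation condition is $8\pi\Gamma=\beta^4$ (see e.g. [5]), which gives

$$S_*=4\ln\frac{\bar\mu}{\mathcal H_*}+\frac32\ln\frac{S_*}{2\pi}-4\ln\frac{\beta}{\mathcal H_*}+\ln8\pi.\tag{A.5}$$

Here $3M_P^2\mathcal H_*^2=(1+\alpha)\rho_{\rm rad}$, with $\rho_{\rm rad}=\pi^2g_*T_*^4/30$ and $M_P=2.435\times10^{18}$ GeV.

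The bubble-collision template of [18], also used in [7], peaks at

$$
\begin{aligned}
h^2\Omega_p&=0.05\times1.64\times10^{-5}\left(\frac{100}{g_*}\right)^{1/3}\left(\frac{\alpha}{1+\alpha}\right)^2\left(\frac{\mathcal H_*}{\beta}\right)^2,\\
f_p&=0.11\times1.65\times10^{-5}\,\mathrm{Hz}\,\left(\frac{g_*}{100}\right)^{1/6}\frac{T_*(1+\alpha)^{1/4}}{100\ \mathrm{GeV}}\;\frac{\beta}{\mathcal H_*}.
\end{aligned}\tag{A.6}
$$

The factor $(1+\alpha)^{1/4}$ accounts for reheating.
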